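\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\ra}{\rightarrow}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\wLambda}{\widetilde{\Lambda}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\title[Mori cones and extremal rays]{Mori cones and extremal rays of varieties of K3 type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

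The Mori cone of a polarized K3 surface is generated by the positive cone and the $(-2)$-classes of positive degree. Bayer and Macr\`i \cite{BM} found the analogous statement for moduli spaces of sheaves on K3 surfaces, and it was extended to all varieties of K3 type in \cite{BHT,Mon}. This is the key theorem of Hassett and Tschinkel's paper \cite{HT}. They deduce from it that each of its negative rays is, up to monodromy, extremal on the Hilbert scheme of a K3 surface of Picard rank one.

The original proofs rest on wall-crossing for Bridgeland stability conditions. Amerik and Verbitsky \cite{AV19} avoided this in small dimensions by specializing to Hilbert schemes of non-projective K3 surfaces, and Vikulova \cite{Vik} extended their method to all dimensions. Her proof is the closest to ours. It works within the theory of MBM classes \cite{AV15}, so it relies on the structure and deformation theory of minimal rational curves. Minimality is recognized from the rational quotient of the locus that the curves sweep out.

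Here we give a complete proof starting from four general theorems on hyperk\"ahler manifolds, which underlie the earlier proofs as well. We keep the test manifolds of \cite{AV19,Vik}, but use no stability conditions, minimal curves, contractions, or flops. Two observations make this possible. First, a general boundary point of the K\"ahler cone can be handled by twistor lines and the Torelli theorem, with no information about the curves on which it vanishes. Second, the only curves we then have to deform are explicit, and one normal bundle sequence controls them.

The statement and the quoted results are in Section~\ref{sect:review}, and the lattice theory is in Section~\ref{sect:lifts}. The two observations occupy Sections~\ref{sect:twistor} and \ref{sect:walls}, and the proof is finished in Section~\ref{sect:mori}. In Section~\ref{sect:hilb} we prove the realization theorem of \cite[\S 6]{HT}, with a single inequality in place of its continued fractions. Section~\ref{sect:hodge} recovers the application to ample cones in \cite[\S 8]{HT}.

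\section{Review of general results}
\label{sect:review}

Let $X$ be an irreducible holomorphic symplectic manifold, possibly non-projective, that is a deformation of $S^{[n]}$ for a K3 surface $S$ and $n\ge 2$. The Beauville--Bogomolov form has signature $(3,20)$ and embeds $H_2(X,\bZ)$ in $H^2(X,\bQ)$. The {\em period} $P_X\subset H^2(X,\bR)$ is the oriented plane spanned by the real and imaginary parts of the symplectic form, so $H^{1,1}(X,\bR)=P_X^{\perp}$. Write $\cK_X$ for the K\"ahler cone and $\cC_X$ for the component of $\{\omega\in H^{1,1}(X,\bR):\omega^2>0\}$ containing it. The spaces $P_X\oplus\bR\omega$, $\omega\in\cC_X$, determine a continuous orientation of all positive definite three-spaces.

Markman \cite[Cor.~9.5]{Mar} realizes $H^2(X,\bZ)$ as $v^{\perp}$ in a lattice
$$\wLambda=\wLambda_X\simeq U^4\oplus(-E_8)^2,$$
where $v$ is primitive, of type $(1,1)$, and $v^2=2n-2$. Orthogonal projection gives a surjection $\theta^{\vee}:\wLambda\ra H_2(X,\bZ)$ with kernel $\bZ v$.

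A {\em marked deformation} of $X$ is a manifold $Y$ together with a parallel transport operator, which we use to identify $H^2(Y,\bZ)$ with $\Lambda:=H^2(X,\bZ)$. We quote the following results.
\begin{itemize}
\item[(A)] {\em K\"ahler criterion} \cite{Bou,Huy03}. A class in $\cC_X$ is K\"ahler if and only if it is positive on every rational curve.
\item[(B)] {\em Twistor families} \cite[1.13]{Huy99}. If $\omega\in\cK_X$, then every oriented plane in $W=P_X\oplus\bR\omega$ is the period of a marked deformation having a K\"ahler class in $W$.
\item[(C)] {\em Torelli theorem} \cite{Ver}, \cite[Thm.~1.3, \S 4]{Mar}. If a marked deformation $Y$ has period $P_X$, then $\cC_Y=\cC_X$, and $\cK_Y$ and $\cK_X$ are equal or disjoint.
\item[(D)] {\em Monodromy} \cite[Thm.~9.8]{Mar}. An isometry $H^2(X,\bZ)\ra H^2(X',\bZ)$ is a parallel transport operator if and only if it preserves orientations and extends to an isometry $\wLambda_X\ra\wLambda_{X'}$.
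\end{itemize}

\begin{exam}\label{exam:hilb}
For $X=S^{[n]}$ we have $H^2(X,\bZ)=H^2(S,\bZ)\oplus\bZ\delta$, where $-\delta$ is the first Chern class of the tautological bundle $\cO_S^{[n]}$. The class $\delta^{\vee}=\delta/(2n-2)$ satisfies $(\delta,\delta^{\vee})=-1$ and is represented by a curve in a fiber of the Hilbert--Chow morphism. We may write
$$\wLambda=H^2(S,\bZ)\oplus U,\qquad v=q+(n-1)p,\qquad \delta=q-(n-1)p,$$
where $p,q\in U$ are isotropic and $(p,q)=1$. For $f\in H^2(S,\bZ)$ and $b\in\bZ$, the vector $a=f+bp$ satisfies
\begin{equation}\label{eqn:model}
a^2=f^2,\qquad (a,v)=b,\qquad \theta^{\vee}(a)=f-b\delta^{\vee}.
\end{equation}

For every integer $g$ there is a K3 surface with $\Pic(S)=\bZ f$ and $f^2=2g-2$, by surjectivity of the period map. If $g<0$, it contains no curves, by adjunction. If $g\ge 0$, we choose the sign of $f$ to make it effective, and then $|f|$ contains a smooth connected curve of genus $g$; see \cite[Ch.~2, 17]{K3}.
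\end{exam}

For projective $X$, let $N^1(X)\subset H^{1,1}(X,\bR)$ be the real span of the divisor classes; it is also the span of the curve classes. The {\em Mori cone} is the closed convex cone spanned by curves, and the {\em positive cone} is the self-dual cone $\overline{\cC}_X\cap N^1(X)$.

\begin{theo}[{\cite{BHT}; \cite[\S 2]{HT}}]\label{theo:main}
If $h$ is an ample class on $X$, then the Mori cone is generated by the positive cone together with the classes $\theta^{\vee}(a)$, where $a\in\wLambda$ is of type $(1,1)$ and
\begin{equation}\label{eqn:conditions}
a^2\ge -2,\qquad |(a,v)|\le v^2/2,\qquad (h,a)>0.
\end{equation}
\end{theo}

\section{Lifts of curve classes}
\label{sect:lifts}

A {\em lift} of $R\in H_2(X,\bZ)$ is a vector $a\in\wLambda$ with $\theta^{\vee}(a)=R$. It satisfies
\begin{equation}\label{eqn:square}
a^2=R^2+(a,v)^2/v^2.
\end{equation}
As the lift varies, $(a,v)$ runs through a residue class modulo $v^2$. Hence the lifts with $|(a,v)|\le v^2/2$ are exactly those of least square.

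\begin{defi}
The class $R$ is {\em admissible} if all its lifts have square at least $-2$.
\end{defi}

Thus (\ref{eqn:conditions}) describes the admissible $(1,1)$-classes of positive degree. If a positive multiple $jR$ is admissible then so is $R$, since $a^2<-2$ implies $(ja)^2<-2$. Applying (\ref{eqn:square}) to a lift of least square, we see that admissible classes satisfy
\begin{equation}\label{eqn:bound}
R^2\ge -2-v^2/4=-(n+3)/2.
\end{equation}

The following description of monodromy orbits is standard.

\begin{lemm}\label{lemm:orbit}
Let $R\in H_2(X,\bZ)$ and $R'\in H_2(X',\bZ)$ be primitive classes of negative square, with lifts satisfying $a^2=a'^2$ and $|(a,v)|=|(a',v')|$. Then some parallel transport operator takes $R$ to $R'$.
\end{lemm}

\begin{proof}
After possibly changing the sign of $v'$, the map $v\mapsto v'$, $a\mapsto a'$ is an isometry between primitive sublattices of signature $(1,1)$. Such a lattice has only one primitive embedding in $U^4\oplus(-E_8)^2$ up to isometries of the target \cite[Thm.~1.14.4]{Nik}. By (\ref{eqn:model}), with $f$ primitive in a second copy of $U$, this embedding factors through $U^2$. So our isometry extends to $\wLambda_X$, and we may modify the extension by $-1$ on a hyperbolic plane orthogonal to $v$ and $a$. One of the two extensions preserves orientations, and (D) applies to it.
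\end{proof}

\section{Twistor lines and K\"ahler cones}
\label{sect:twistor}

\begin{defi}
A positive three-space in $\Lambda_{\bR}$ is {\em K\"ahler} if it equals $P_Y\oplus\bR\omega$ for a marked deformation $Y$ and some $\omega\in\cK_Y$. A class $R\in\Lambda_{\bQ}$ with $R^2<0$ is a {\em wall class} if it is orthogonal to no K\"ahler three-space.
\end{defi}

By definition, these notions are invariant under parallel transport.

Given $R\in\Lambda_{\bQ}$, call a vector or subspace of $\Lambda_{\bR}$ {\em $R$-general} if the rational classes orthogonal to it are exactly the multiples of $R$. In an $R$-general subspace, such as $R^{\perp}$, all vectors outside countably many hyperplanes are $R$-general. A subspace of $R^{\perp}$ containing an $R$-general vector is $R$-general.

The first part of the next proposition follows Mongardi's proof of \cite[Thm.~1.3]{Mon} and the classical connectivity argument for twistor lines. The second part replaces the study of extremal curves.

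\begin{prop}\label{prop:twistor}
Suppose that $R\in\Lambda_{\bQ}$ is orthogonal to some K\"ahler three-space.
\begin{enumerate}
\item Every $R$-general positive three-space is K\"ahler.
\item Let $Y$ be a marked deformation and $\omega\in\cC_Y\cap\overline{\cK}_Y$. If $P_Y\oplus\bR\omega$ is $R$-general, then $\omega\in\cK_Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $W,W'\subset R^{\perp}$ be positive three-spaces sharing an $R$-general plane $P$, with $W$ K\"ahler. By (B), $P$ is the period of a marked deformation $Z$ with a K\"ahler class in $W$. A curve on $Z$ would have class in $\bQ R$, and so volume zero. Thus $Z$ has no curves, $\cK_Z=\cC_Z$ by (A), and $W'$ is K\"ahler too.

Consider the open set of triples in $(R^{\perp})^3$ that span a positive three-space, and let $\cF$ be a connected component. Call a triple general if its three members are $R$-general; such triples are dense. The positive three-spaces in $R^{\perp}$ form a connected manifold, so each has a basis in $\cF$, and each $R$-general one has a general basis in $\cF$.

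Cover $\cF$ by open boxes $O_1\times O_2\times O_3\subset\cF$. We can pass between two general triples in a box by changing one member at a time, so if one spans a K\"ahler space then so does the other. Overlapping boxes share a general triple. Hence either all $R$-general positive three-spaces are K\"ahler, or none is.

By hypothesis, some marked deformation $Z$ and $\kappa\in\cK_Z$ satisfy $P_Z\oplus\bR\kappa\subset R^{\perp}$. If $x$ is an $R$-general vector close to $\kappa$, its projection to $H^{1,1}(Z,\bR)$ is a K\"ahler class. So $P_Z\oplus\bR x$ is both $R$-general and K\"ahler.

(2) By (1) and (B), there is a marked deformation $Z$ with period $P_Y$ on which $\omega$ or $-\omega$ is K\"ahler. Since $\cC_Z=\cC_Y$, it is $\omega$. The open set $\cK_Z$ then meets $\cK_Y$, so $\cK_Z=\cK_Y$ by (C).
\end{proof}

\section{Determination of the walls}
\label{sect:walls}

\begin{prop}\label{prop:walls}
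A primitive class $R\in H_2(X,\bZ)$ with $R^2<0$ is a wall class if and only if it is admissible.
\end{prop}

As in \cite{AV19,Vik}, we test this on a K3 surface with cyclic Picard group. Rational curves coming from pencils are used in those papers and in \cite{KLM}, and the dimension count that deforms them goes back to Ran \cite{Ran}.

\begin{proof}
Choose a lift $a$ of least square and write
$$a^2=2g-2,\qquad b=|(a,v)|\le n-1.$$
Then $R$ is admissible exactly when $g\ge 0$. By Lemma~\ref{lemm:orbit} and Example~\ref{exam:hilb} we may assume that
$$X=S^{[n]},\qquad \Pic(S)=\bZ f,\qquad f^2=2g-2,\qquad R=f-b\delta^{\vee}.$$

\medskip\noindent{\em The case $g<0$.}
The surface $S$ has no curves, so neither does $S^n$ or its finite quotient $S^{(n)}$. Every curve in $X$ is therefore contracted by the Hilbert--Chow morphism, and its class is a positive multiple of $\delta^{\vee}$. As $\langle f,\delta\rangle$ is negative definite, it is orthogonal to some $\kappa\in\cC_X$. For $t\gg 0$ the class
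$$\omega=t\kappa-\delta+\frac{b}{f^2}\,f$$
lies in $\cC_X$, and it satisfies $(\omega,\delta^{\vee})=1$ and $(\omega,R)=0$. It is K\"ahler by (A), so $R$ is not a wall class.

\medskip\noindent{\em The case $g\ge 0$.}
It suffices to find a marked deformation $Y$ that has $R$-general period and contains a curve. Indeed, all curves on $Y$ then lie on one ray of $\bR R$, so by (A) the cone $\cK_Y$ is one of the two halves of $\cC_Y\setminus R^{\perp}$. Any $\omega\in\cC_Y\cap R^{\perp}$ violates the conclusion of Proposition~\ref{prop:twistor}(2), so $R$ is a wall class.

If $(g,b)=(1,1)$, Lemma~\ref{lemm:orbit} takes $R$ to $\delta^{\vee}=\theta^{\vee}(-p)$ on $Y=T^{[n]}$, where $T$ is a K3 surface with $\Pic(T)=0$. This $Y$ has the required properties.

In all other cases $b\ge 2g$. This is clear for $g=0$. For $g\ge 1$, the inequality $R^2<0$ gives $b^2>(2g-2)v^2\ge(4g-4)b$, so $b>4g-4$, which suffices unless $g=b=1$. Thus $e:=b+1-g$ satisfies
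$$g+1\le e\le n.$$

Let $C\in|f|$ be smooth and let $L$ be a general line bundle of degree $e$ on $C$. It is globally generated: if $H^1(L(-x))\neq 0$ for some $x\in C$, then $L=K_C(x-D)$ with $D$ effective of degree $2g-1-e\le g-2$, and such bundles depend on fewer than $g$ parameters. Two general sections of $L$ define a map $\pi:C\ra\bP^1$ of degree $e$. Its fibers, together with $n-e$ distinct fixed points of $S\setminus C$, give a morphism
$$u:\bP^1\ra S^{[n]}.$$
A class $\alpha\in H^2(S,\bZ)$ has degree $(\alpha,f)$ on $u$, and $\delta$ has degree $-\deg\pi_*\cO_C=e+g-1=b$. Hence $u_*[\bP^1]=R$.

Let $N$ be the normal bundle of the graph of $\pi$ in $S\times\bP^1$. The usual description of tangent spaces to the Hilbert scheme gives $u^*T_X=\pi_*N\oplus\cO^{2(n-e)}$. Since the graph lies in $C\times\bP^1$, we have an exact sequence
$$0\ra\pi^*T_{\bP^1}=L^{2}\ra N\ra N_{C/S}=K_C\ra 0.$$
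As $\deg L^2>2g-2$, Riemann--Roch yields
\begin{equation}\label{eqn:tangent}
h^0(u^*T_X)\le(2e+1-g)+g+2(n-e)=2n+1.
\end{equation}

Now let $\cX\ra B$ be the Kuranishi family of $X$, over a small ball of dimension $21$. The bundle $u^*T_{\cX}$ has degree zero, so the space of holomorphic maps $\bP^1\ra\cX$ has dimension at least $\chi(u^*T_{\cX})=2n+21$ at $u$. Each map near $u$ lands in a fiber and has class $R$. Thus a neighborhood of $u$ maps to the smooth $20$-dimensional locus $B_R\subset B$ where $R$ has type $(1,1)$. By (\ref{eqn:tangent}), the fiber of this map has dimension at most $2n+1$ at $u$. The image therefore contains a nonempty open subset of $B_R$. A very general point of this subset has $R$-general period and gives the required $Y$.
\end{proof}

\section{Description of the Mori cone}
\label{sect:mori}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\cR$ be the set of primitive admissible $(1,1)$-classes $R$ with $R^2<0$ and $(h,R)>0$. Every other class given by (\ref{eqn:conditions}) lies in the positive cone or is a positive multiple of a member of $\cR$. We claim that
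\begin{equation}\label{eqn:nef}
\overline{\cK}_X=\{D\in\overline{\cC}_X:(D,R)\ge 0\text{ for all }R\in\cR\}.
\end{equation}

Each $R\in\cR$ is a wall class by Proposition~\ref{prop:walls}, so it vanishes nowhere on the connected set $\cK_X$. Being positive on $h$, it is positive on $\cK_X$. This gives one inclusion.

Conversely, let $D$ belong to the right side. Choose $\kappa\in\cK_X$ outside the countably many proper subspaces
$$(\lambda^{\perp}\cap\mu^{\perp})+\bR D\subset H^{1,1}(X,\bR),$$
where $\lambda,\mu$ are linearly independent rational $(1,1)$-classes. The half-open segment $[\kappa,D)$ lies in $\cC_X$ and misses every $\lambda^{\perp}\cap\mu^{\perp}$. Suppose that it leaves $\cK_X$, and let $\omega$ be its first non-K\"ahler point. By (A), $\omega$ vanishes on a curve. Let $R$ be the primitive class on the ray of this curve. Then $(h,R)>0$, and $R^2<0$ by the Hodge index theorem. Our choice of $\kappa$ makes $P_X\oplus\bR\omega$ an $R$-general space. So $R$ is a wall class by Proposition~\ref{prop:twistor}(2), and $R\in\cR$ by Proposition~\ref{prop:walls}. But then $(\kappa,R)>0$ and $(D,R)\ge 0$ force $(\omega,R)>0$, a contradiction. This proves (\ref{eqn:nef}).

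The nef cone is $\overline{\cK}_X\cap N^1(X)$. By (\ref{eqn:nef}) and duality, the Mori cone is the closure of the cone generated by $\cR$ and the positive cone. It remains to see that this cone is already closed. The form is negative definite on $h^{\perp}\cap N^1(X)$, so by (\ref{eqn:bound}) the points $R/(h,R)$, $R\in\cR$, are bounded, and only finitely many $R\in\cR$ have any given degree. These points therefore accumulate only at classes of square zero. Together with the slice $(h,\cdot)=1$ of the positive cone they form a compact set. Its convex hull is compact and lies in the hyperplane $(h,\cdot)=1$, so the cone over it is closed.
\end{proof}

\section{Hilbert schemes with a given extremal ray}
\label{sect:hilb}

In Section~\ref{sect:walls} we built a model for $R$ from a lift of least square. A lift of large square gives a model on which $R$ is extremal.

\begin{theo}[{\cite[\S 6]{HT}}]\label{theo:ray}
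Let $R\in H_2(X,\bZ)$ be admissible with $R^2<0$. There are a projective K3 surface $S$ with $\Pic(S)=\bZ f$ and a rational curve $\ell\subset S^{[n]}$ such that $\delta^{\vee}$ and $[\ell]$ generate the Mori cone of $S^{[n]}$, and a parallel transport operator takes $\bR_{\ge 0}R$ to $\bR_{\ge 0}[\ell]$.
\end{theo}

\begin{proof}
We may take $R$ primitive. Choose any lift $a$ for which $k=(a,v)$ satisfies
$$2k\ge(n-1)(n+3).$$
Then $k\ge 3$, and (\ref{eqn:square}) and (\ref{eqn:bound}) give $v^2a^2\ge k^2-2k>0$. Let $S$ be a K3 surface whose Picard group is generated by an ample class $f$ with $f^2=a^2$. By Lemma~\ref{lemm:orbit} we may assume that $X=S^{[n]}$ and $R=f-k\delta^{\vee}$. The class $f$ is nef on $X$. For $t\gg 0$, the class $h=tf-\delta$ is ample and positive on $R$. By Theorem~\ref{theo:main}, the Mori cone contains
$$\Sigma=\bR_{\ge 0}\delta^{\vee}+\bR_{\ge 0}R=\{xf-y\delta^{\vee}:x\ge 0,\ y\le kx\}.$$
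Since $R^2<0$, the cone $\Sigma$ contains the positive cone.

Suppose that an integral class $R'=xf-y\delta^{\vee}$ of the Mori cone lies outside $\Sigma$. As $f$ is nef and $(h,-\delta^{\vee})<0$, we have $x\ge 1$ and $y\ge kx+1$. Therefore
$$R'^2=x^2R^2-\frac{y^2-k^2x^2}{2n-2}<-\frac{2k}{2n-2}\le-\frac{n+3}{2}.$$
By (\ref{eqn:bound}), $R'$ is not admissible. So all the generators in Theorem~\ref{theo:main} lie in $\Sigma$, and $\Sigma$ is the Mori cone.

A nonzero nef class orthogonal to $R$ has positive square and is not K\"ahler. By (A) it vanishes on a rational curve $\ell$, and then $[\ell]\in\bR_{>0}R$.
\end{proof}

\begin{exam}
Let $n=3$ and let $R$ have a lift with $a^2=-2$ and $(a,v)=2$, so that $R^2=-3$. We may take $k=6$, which gives $f^2=6$ and $R=f-\frac32\delta$. This is the class of a line in the Lagrangian $\bP^3$ of \cite[\S 7]{HT}.
\end{exam}

\section{Hodge isometries and ample cones}
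\label{sect:hodge}

Admissibility depends on $\wLambda$, and not just on $H^2(X,\bZ)$. The lattice example below is essentially that of Hassett and Tschinkel.

\begin{theo}[{\cite[\S 8]{HT}}]
For $n=7$, there are projective $X$ and $Y$ and a Hodge isometry $H^2(X,\bZ)\ra H^2(Y,\bZ)$ that takes some ample class to an ample class but does not identify the ample cones.
\end{theo}

\begin{proof}
In $\Lambda=H^2(S^{[7]},\bZ)$ choose orthogonal classes $f_{\pm}\in H^2(S,\bZ)$ with $f_{\pm}^2=\pm 2$. The vector $2f_+-\delta$ has square $-4$ and pairs evenly with $\Lambda$, so the reflection $\phi$ in it is an orientation-preserving isometry of $\Lambda$. By (\ref{eqn:model}), $R=f_--5\delta^{\vee}$ is admissible. Its image $\phi(R)=f_--5f_++25\delta^{\vee}$ is not, since the lift $f_--5f_+-25p+2v$ has square $-4$.

Theorem~\ref{theo:ray} gives a projective marked deformation $X$ on which $R$ is extremal. Take a very general $\omega\in\cK_X$. By Proposition~\ref{prop:twistor}(1), applied to the zero class, $\phi(P_X\oplus\bR\omega)$ is K\"ahler. By (B) there is a marked deformation $Y$ with period $\phi(P_X)$ on which $\phi(\omega)$ is K\"ahler. The orthogonal projection $\omega_0$ of $\omega$ to $N^1(X)$ lies in $\cC_X$ and has the same pairings as $\omega$ with rational $(1,1)$-classes. So $\omega_0$ and $\phi(\omega_0)$ are K\"ahler by (A). A multiple of a nearby rational class in $N^1(X)$ is ample on $X$, and its image is ample on $Y$.

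If $\phi$ identified the ample cones, the negative class $\phi(R)$ would be extremal on $Y$. It would then be admissible by Theorem~\ref{theo:main}, a contradiction.
\end{proof}

\end{document}
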